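\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RF}{RF}
\DeclareMathOperator{\Idx}{Idx}
\DeclareMathOperator{\Dim}{Dim}
\newcommand{\K}{\mathbb K}
\newcommand{\hA}{\widehat A}
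\newcommand{\tS}{\widetilde S}

\title{Polynomial bounds for the non-linearity of $\Aut(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Formanek and Procesi showed that the automorphism group of the free group $F_n$ is not linear when $n\geq 3$. In this paper we prove a polynomial version of their theorem: for every $d$ there is a nontrivial word of length $d^{O(1)}$ whose inner automorphism is killed by all $d$-dimensional representations of $\Aut(F_n)$. This holds over all fields at once if $n\geq 4$, and in characteristic zero if $n=3$.

For permutation representations we find the order of magnitude of the exponent. The shortest nontrivial word whose inner automorphism lies in every subgroup of index at most $d$ has length $d^{\Theta(1/n)}$. We also apply the first result to finite quotients, and we explain where its proof breaks down in rank three and small positive characteristic.
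\end{abstract}

\section{Introduction}

Let $F_n$ be the free group of rank $n$. Its automorphism group is residually finite~\cite{Baumslag}, so each nontrivial automorphism survives in some linear representation. When $n=2$ a single representation works for all of them~\cite{DFG,Krammer}. Formanek and Procesi~\cite{FP} proved that this never happens when $n\geq 3$: in any representation of $\Aut(F_n)$, the conjugations by elements of a proper free factor have virtually solvable image. Avni and Gelander~\cite{AG} have recently given an elementary proof.

It is then natural to ask how large a representation is needed to detect an element of a given length. For a finitely generated, residually finite group $\Gamma$, let $\Dim_\Gamma(\ell)$, $\Idx_\Gamma(\ell)$ and $\RF_\Gamma(\ell)$ be the least numbers such that every nontrivial element of length at most $\ell$, respectively,
\begin{itemize}
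\item survives in a representation of dimension at most $\Dim_\Gamma(\ell)$, over some field,
\item lies outside a subgroup of index at most $\Idx_\Gamma(\ell)$,
\item survives in a quotient of order at most $\RF_\Gamma(\ell)$.
\end{itemize}
The last function is the {\it residual finiteness growth} introduced by Bou-Rabee~\cite{BouRabee}, and the second one is its non-normal version. Both are polynomially bounded for linear groups~\cite{BM15}, and they are known for $\SL_n(\mathbb Z)$ with $n\geq 3$, where $\Idx$ grows like $\ell^{n-1}$~\cite{Franz}. Variants of these functions have been used to characterize linearity~\cite{BM16,KP}.

For $\Aut(F_n)$ and $\Out(F_n)$ much less is understood, see the survey~\cite{DFP}. The published lower bounds that we know of come from free subgroups, that is, from short laws for finite groups~\cite{BT,KT}. They cannot go far, since for a free group $\Dim$ is bounded, $\Idx$ is at most linear, and $\RF$ is at most cubic. The theorem of Formanek and Procesi does not provide a rate either, as it says nothing about a representation with finite image.

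In this paper we show that $\Dim_{\Aut(F_n)}(\ell)$ grows at least like $\ell^c$ for $n\geq 4$, and that $\Idx_{\Aut(F_n)}(\ell)$ grows at least like $\ell^{cn}$ for $n\geq 3$, where $c>0$ is an absolute constant. The elements which are hard to detect are explicit inner automorphisms. For conjugations by words of length $\ell$, both bounds have the correct form, as a permutation representation of degree $O(\ell^{3n})$ always suffices. As a consequence of the first bound, $\RF_{\Aut(F_n)}(\ell)$ grows at least like $\exp(\ell^c)$ for $n\geq 4$.

The proof rests on the relation used in~\cite{FP} and~\cite{AG}, which we apply to finite groups instead of algebraic groups. It forces every nontrivial semisimple element to move a fixed proportion of a small irreducible module. As in Wielandt's work on permutation groups of large minimal degree~\cite{Wielandt}, this restricts the simple sections of the image. Groups of Lie type over large fields escape the argument. We treat them by means of Steinberg's tensor product theorem and a quantitative form of a computation of Gersten~\cite{Gersten}. The classification of finite simple groups is used throughout.

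Two points are not settled here. In rank three, we do not obtain the dimension bound in small positive characteristic. Also, for arbitrary automorphisms of length $\ell$ our upper bounds on $\Dim$ and $\Idx$ are only exponential, so the exact growth of these functions is not determined.

The paper is organized as follows. Section~\ref{S:prelim} introduces the automorphisms, the words and the facts on finite groups that we need. In Section~\ref{S:sections} we bound the number of commuting simple sections of the image of a free factor. Section~\ref{S:large} is devoted to groups of Lie type over large fields, and the main results are proved in Section~\ref{S:main}. In Section~\ref{S:three} we describe the difficulty which remains in rank three.

\section{Automorphisms, words and finite groups}\label{S:prelim}

Logarithms are taken in base 2. From now on, the constants implied by $O(\cdot)$ are absolute. The solvable radical of a finite group $X$ is denoted $\Rad(X)$, and $\K$ is an algebraically closed field of characteristic $p\geq 0$. A {\it $p'$-element} is one whose order is not divisible by $p$; this is no restriction if $p=0$.

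\subsection{Commuting copies of a free factor}

Let $F$ be the subgroup of $F_n$ generated by a part of a basis, containing at least two elements $a,b$, and let $t_1,\ldots,t_m$ be further elements of that basis. For $g\in F_n$, let $\iota(g)$ be the inner automorphism $x\mapsto gxg^{-1}$. For $g\in F$, let $\lambda_j(g)$ be the automorphism which sends $t_j$ to $t_jg$ and fixes the other basis elements.

The maps $\iota,\lambda_1,\ldots,\lambda_m$ are homomorphisms from $F$ to $\Aut(F_n)$, and their images commute with each other. Since $\lambda_j(g)\iota(t_j)\lambda_j(g)^{-1}=\iota(t_jg)$, one has
\begin{equation}\label{E:FP}
\iota(t_j)^{-1}\lambda_j(g)\,\iota(t_j)=\iota(g)\lambda_j(g)\qquad\mbox{for all } g\in F.
\end{equation}
This is the relation of Formanek and Procesi~\cite{FP}.

\subsection{Three nested substitutions}

We use balanced commutators to impose many conditions with one word, as in~\cite{BM16,Thom}. The balanced commutator of a single element is that element. The balanced commutator of $2^{j+1}$ elements is the commutator of those of the first half and of the second half.

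Let $E\geq 2$ be a power of 2. In the free group on $x,y$, let $u_E(x,y)$ be the balanced commutator of the elements $y^ix^iy^{-i}$, and let $v_E(x,y)$ be that of the elements $y^ixy^{-i}$, where $i=1,\ldots,E$. In both cases the entries freely generate a free group, so these words are nontrivial. Their length is at most $3E^3$. Moreover, in any group:
\begin{itemize}
\item $u_E(x,y)=1$ if $x$ has order at most $E$;
\item $v_E(x,y)=1$ if $x$ lies in a solvable normal subgroup of derived length at most $\log E$.
\end{itemize}

\begin{definition}
We define three elements of $\langle a,b\rangle$ by
$$
w'_E=u_E(a,b),\qquad w''_E=u_E(w'_E,\;aw'_Ea^{-1}),\qquad w_E=v_E(w''_E,\;a).
$$
\end{definition}

A nontrivial element $z$ of the commutator subgroup of $\langle a,b\rangle$ commutes neither with $a$ nor with $aza^{-1}$, and two non-commuting elements of a free group freely generate a subgroup. Hence $w_E$ is a nontrivial element of the commutator subgroup. Its length is $O(E^9)$.

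\subsection{Finite groups}

We recall that a solvable subgroup of $\GL_d(\K)$, $d\geq 2$, has derived length $O(\log d)$~\cite{Newman}, and that a solvable group of order at most $M$, $M\geq 4$, has derived length $O(\log\log M)$~\cite{Glasby}. If $X\to G$ is a surjection of finite groups and $B\leq X$ is minimal among the subgroups mapping onto $G$, then the kernel of $B\to G$ lies in the Frattini subgroup of $B$, so it is nilpotent. We call $B$ a {\it minimal cover} of $G$.

The following facts can be found in~\cite[Chapter 5]{KL} and~\cite[Chapter 2]{GLS}. The order of a nonabelian finite simple group $S$ is even, and divisible by 3 or 5. One has $|\Out(S)|=O(\log|S|)$, and $S$ has a faithful representation of dimension $O(\log |S|)$ over some field.

Suppose that $S$ is of Lie type. Let $r$ be the rank of the ambient algebraic group, let $q=p_0^f$ be the field size in the usual notation, as in $\mathrm{PSU}_{r+1}(q)$ or ${}^2B_2(q)$, and let $\tS$ be the simply connected version of $S$. We write ${}^\theta M$ for the twist of a module $M$ by an automorphism $\theta$.

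\begin{itemize}
\item[(L1)] The order of $\Out(S)$ and the orders of the elements of $S$ are at most $q^{O(r)}$.

\item[(L2)] There is an absolute constant $C_0$ with the following property~\cite{LS}. If $D\geq 2$ and $q^r>D^{C_0}$, then $S$ has no nontrivial projective representation of dimension at most $D^2$ in characteristic different from $p_0$, it has no proper subgroup of index at most $D^2$, and $\tS$ is its universal central extension. In this case we say that $S$ is {\it $D$-large}.

\item[(L3)] The standard field automorphism $\sigma$ has order $f$, $2f$ or $3f$. The group $\Inndiag(S)$ of inner-diagonal automorphisms and the group $\Aut^0(S)=\Inndiag(S)\rtimes\langle\sigma\rangle$ are normal in $\Aut(S)$, and the latter has index at most 6.

\item[(L4)] Let $p=p_0$. There is a set of irreducible $\K\tS$-modules, called {\it basic}, which contains the trivial module and is stable under $\sigma^f$, such that the modules
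$$
M_0\otimes{}^{\sigma}M_1\otimes\cdots\otimes{}^{\sigma^{f-1}}M_{f-1}\qquad (M_i \mbox{ basic})
$$
are the irreducible $\K\tS$-modules, each one appearing once~\cite{Steinberg}. They are all fixed by $\Inndiag(S)$ up to isomorphism, and some nontrivial one has dimension at most $248r$. The tensor decomposition also holds for $\SL_2(2)$ and $\SL_2(3)$.

\item[(L5)] If $p=p_0\geq 5$, the irreducible modules are the restrictions of the highest weight modules $L(\mu)$ for which all coordinates of $\mu$ are smaller than $q$. The tensor factors correspond to the base $p$ digits of $\mu$, and the dimension of a basic module exceeds each coordinate of its highest weight.
\end{itemize}

We also need a classical fact on primitive linear groups.

\begin{lemma}\label{L:primitive}
Let $X\leq\GL(U)$ be finite, irreducible and primitive over $\K$, with centre $Z$ and Fitting subgroup $N$. Then $Z(N)=Z$, the group $N/Z$ is abelian, and $|N/Z|\leq(\dim U)^2$.
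\end{lemma}

\begin{proof}
By Clifford's theorem, abelian normal subgroups of $X$ consist of scalars. In particular $Z(N)=Z$. If $N$ had class $c\geq 3$, the term $\gamma_{c-1}(N)$ would be abelian and not central, so $N/Z$ is abelian. Representatives of the cosets of $Z$ in $N$ are eigenvectors for the action of $N$ by conjugation on $\mathrm{End}(U)$, with distinct characters. Hence they are linearly independent.
\end{proof}

\section{Commuting simple sections}\label{S:sections}

In this section and the next one we fix a representation $\Phi:\Aut(F_n)\to\GL(V)$ over $\K$, with {\bf finite image}, where $\dim V\leq d$ and $d\geq 2$. We set
$$
A=\Phi(\iota(F)),\qquad D=\max\{2,\;d^{4/m}\}.
$$
Let $\hA$ be the quotient of $F$ by the intersection of the kernels of $\Phi\iota,\Phi\lambda_1,\ldots,\Phi\lambda_m$. This is a finite group which maps onto $A$, and these $m+1$ homomorphisms make $V$ a module for $\hA^{m+1}$.

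For an element $g$ acting on a module $U$, let $s_U(g)$ be the rank of $g-1$ on $U$. If $g$ is a $p'$-element, this number is additive over composition factors.

\begin{lemma}\label{L:support}
Let $g\in\hA$ be a $p'$-element whose image in $A$ is nontrivial. Then there is an irreducible $\K\hA$-module $W$ such that $\dim W\leq D$ and $s_W(g)\geq\frac14\dim W$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta_j$ be the images of $g$ under $\Phi\iota$ and $\Phi\lambda_j$. Choose a basis of common eigenvectors, and let $b_j$ be the number of its vectors which are moved by both $\alpha$ and $\beta_j$. A basis vector moved by exactly one of them is moved by the product. By~\eqref{E:FP},
$$
s_V(\beta_j)=s_V(\alpha\beta_j)\geq s_V(\alpha)+s_V(\beta_j)-2b_j,
$$
so $b_j\geq s_V(\alpha)/2>0$.

The composition factors of $V$ are outer tensor products $U\boxtimes W_1\boxtimes\cdots\boxtimes W_m$ of irreducible $\hA$-modules. Give such a factor the weight $s_U(g)\prod_i\dim W_i$. The total weight is $s_V(\alpha)$, and the weighted mean of $s_{W_j}(g)/\dim W_j$ is $b_j/s_V(\alpha)\geq 1/2$. So some factor satisfies
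$$
\sum_{j=1}^m \frac{s_{W_j}(g)}{\dim W_j}\geq \frac m2 .
$$
At least $m/4$ of these summands are greater than or equal to $1/4$. As $\prod_j\dim W_j\leq d$, one of the corresponding modules has dimension at most $d^{4/m}$.
\end{proof}

We now show that elements coming from many commuting simple sections cannot all move a large part of a small module.

\begin{definition}
Perfect subgroups $B_1,\ldots,B_J$ of a finite group are {\bf independent} if the group $X$ that they generate satisfies $X/\Rad(X)=S_1\times\cdots\times S_J$, where each $S_i$ is nonabelian simple and is the image of $B_i$.
\end{definition}

A subfamily of an independent family is independent. Under a homomorphism defined on $X$, each $B_i$ either keeps its quotient $S_i$, or is mapped into the image of $\Rad(X)$ and so becomes trivial. Therefore the nontrivial images form an independent family.

\begin{lemma}\label{L:count}
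If a finite subgroup of $\GL_e(\K)$ maps onto a direct product of $J$ nonabelian simple groups, then $J\leq 4e$.
\end{lemma}

\begin{proof}
One of the primes $2,3,5$ is different from $p$ and divides the orders of at least $J/2$ factors. A Sylow subgroup for this prime needs at least $J/2$ generators. On the other hand it is monomial, so it is an extension of a diagonal group by a subgroup of $\Sym(e)$, and each of these can be generated by $e$ elements.
\end{proof}

\begin{lemma}\label{L:independent}
Let $B_1,\ldots,B_J$ be independent, generating $X$, and let $g_i\in B_i$ be $p'$-elements. For every $\K X$-module $U$ of dimension $e\geq 1$,
$$
\sum_{i=1}^J s_U(g_i)\leq 9e\log e .
$$
\end{lemma}

\begin{proof}
We use induction on $e$. Replacing $X$ by its image and discarding the trivial subgroups, we can assume that $U$ is faithful. The case $e=1$ is clear, as $X$ is perfect. If $U$ is reducible, we apply the induction hypothesis to its composition factors.

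Suppose that $U$ is irreducible and imprimitive. Write $U=U_1\oplus\cdots\oplus U_h$, where $h\geq 2$ and $X$ permutes the summands primitively. We claim that at most $4\log h$ of the $B_i$ permute them nontrivially. If the induced permutation group has trivial radical, it is a product of simple groups, and there are at most two of them because a primitive group has at most two minimal normal subgroups. Otherwise it is an affine group on a space of dimension at most $\log h$, and the claim follows from Lemma~\ref{L:count} applied to its linear part. These $B_i$ contribute at most $4e\log h$ to the sum. The other ones preserve every summand, and by induction they contribute at most $9e\log(e/h)$.

Finally, suppose that $U$ is irreducible and primitive. It suffices to show that $J\leq 9\log e$. Let $N$ and $Z$ be as in Lemma~\ref{L:primitive}. The chief factors of $X$ between $Z$ and $N$ are vector spaces over prime fields, whose dimensions add up to at most $2\log e$. By Lemma~\ref{L:count}, all but at most $8\log e$ of the $B_i$ centralize all these factors. A group of automorphisms acting trivially on the factors of a normal series is nilpotent, so each of the remaining $B_i$, being perfect, lies in $C=C_X(N)$.

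Since $N$ is the Fitting subgroup of the solvable group $\Rad(X)$, we have $C\cap\Rad(X)=Z$. Hence, for each remaining $i$, the subgroup $B_iZ$ is the preimage of $S_i$ in $C$. It is normal in $X$, and so is its derived subgroup $B_i$. Two of these subgroups commute modulo $Z$, so they commute by the three subgroups lemma. Their product is normal, and by primitivity it acts on $U$ as a multiple of one faithful irreducible module. That module is a tensor product with a factor of dimension at least 2 for each remaining $i$. So there are at most $\log e$ such indices.
\end{proof}

\begin{proposition}\label{P:width}
Suppose that a section $P$ of $A$ contains $J$ distinct nonabelian simple subgroups which commute with each other and are conjugate in $P$. Then $J\leq 36\log D$.
\end{proposition}

\begin{proof}
Write $P=A_1/A_2$, and let $B$ be a minimal cover of $P$ in the preimage of $A_1$ in $\hA$. Let $B_i$ be the last term of the derived series of the preimage in $B$ of the $i$th simple subgroup. The groups $B_1,\ldots,B_J$ are independent, and they are conjugate in $B$.

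Choose a $p'$-element $g_1\in B_1$ with nontrivial image in $P$, and conjugates $g_i\in B_i$ of it. If $W$ is the module that Lemma~\ref{L:support} gives for $g_1$, then Lemma~\ref{L:independent} yields
$$
\frac J4\dim W\leq\sum_i s_W(g_i)\leq 9\dim W\log D.\qedhere
$$
\end{proof}

Let $\overline A=A/\Rad(A)$. Each minimal normal subgroup of $\overline A$ has the form $T=S_1\times\cdots\times S_k\cong S^k$, with $S$ nonabelian simple. The group $G=\overline A/C_{\overline A}(T)$ lies between $T$ and $\Aut(S)\wr\Sym(k)$, and it permutes the $k$ factors transitively. We call $G$ a {\it monolithic quotient of type $S$}. As the socle of $\overline A$ has trivial centralizer, an element of $A$ which dies in all monolithic quotients lies in $\Rad(A)$.

\begin{corollary}\label{C:small}
Let $G$ be a monolithic quotient of type $S$, where $S$ is not a $D$-large group of Lie type. Then the elements of $G/T$ and the elements of $S$ have order at most $D^{O(1)}$.
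\end{corollary}

\begin{proof}
Proposition~\ref{P:width} gives $k\leq 36\log D$. If $S=\Alt(h)$, we can also apply it to $\lfloor h/5\rfloor$ copies of $\Alt(5)$ with disjoint supports, so $h=O(\log D)$. A permutation of $j$ points has order at most $2^j$. Together with (L1), this shows that $|\Out(S)|$ and the orders of the elements of $S$ are at most $D^{O(1)}$ in all cases. An element of $G/T\leq\Out(S)\wr\Sym(k)$ has order at most $2^k|\Out(S)|$.
\end{proof}

\section{Groups of Lie type over large fields}\label{S:large}

The groups which are left have elements of large order, so we need to use more of the structure of $\Aut(F_n)$. The first step is to replace an arbitrary extension of such a group by a central one.

\begin{lemma}\label{L:central}
Let $X\to G$ be a surjection of finite groups, and let $T\cong S^k$ be a normal subgroup of $G$, where $S$ is $D$-large. Let $B\leq X$ be a minimal cover of $G$, and let $B_0$ be the last term of the derived series of the preimage of $T$ in $B$. Then the kernel $N_0$ of $B_0\to T$ acts by scalars on every irreducible $\K B_0$-module of dimension at most $D$.
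\end{lemma}

\begin{proof}
The group $B_0$ is perfect, it maps onto $T$, and $N_0$ is nilpotent. We first show that $B_0$ acts trivially on every set of size at most $D^2$. Otherwise take a nontrivial action of least degree, which is primitive. By (L2) it does not factor through $T$. So the image has a nontrivial solvable normal subgroup, hence a regular abelian normal subgroup $R$. By minimality, $B_0$ acts trivially by conjugation on $R\setminus\{1\}$. As $R$ is self-centralizing, the image is abelian, which is impossible.

It follows that $B_0$ acts primitively on any irreducible module of dimension at most $D$. Let $N$ and $Z$ be the Fitting subgroup and the centre of the image. By Lemma~\ref{L:primitive} we have $|N/Z|\leq D^2$, so $B_0$ acts trivially on $N/Z$, as well as on $Z$. Being perfect, it centralizes $N$. Thus $N=Z$, and this subgroup contains the image of $N_0$.
\end{proof}

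The group $B_0/[N_0,B_0]$ is a perfect central extension of $T$, so it is a quotient of $\tS^k$. We can then regard the modules in Lemma~\ref{L:central} as $\tS^k$-modules. Automorphisms lift uniquely to the universal central extension, so twisting such a module by an element of $B$ amounts to twisting it by the corresponding element of $G$. Notice that, if one of these modules is nontrivial, then $p=p_0$ by (L2).

\begin{corollary}\label{C:zero}
If $p=0$, then $A$ has no monolithic quotient of $D$-large type.
\end{corollary}

\begin{proof}
Otherwise apply Lemma~\ref{L:central} with $X=\hA$. By Lemma~\ref{L:support}, the group $B_0$ acts nontrivially on a module of dimension at most $D$, hence on an irreducible one. This gives $p=p_0>0$.
\end{proof}

For the rest of this section we take $m=1$, so that $D=d^4$, and we fix a monolithic quotient $G$ of $D$-large type $S$, with socle $T\cong S^k$. Let $O\leq\Aut(S)$ be the group induced on $S_1$ by its normalizer in $G$. Let $\Sigma$ be the image of $O\cap\Aut^0(S)$ in $\langle\sigma\rangle$.

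\subsection{The characteristic, the rank and the field automorphisms}

Apply Lemma~\ref{L:central} with $X=\hA$. The composition factors of $V$ as a module for $B_0\times B_0$ have the form $U\boxtimes W$, where $U$ and $W$ are irreducible $\tS^k$-modules of dimension at most $d$. Some $U$ is nontrivial, since the image of $B_0$ in $A$ maps onto $T$ and so is not unipotent. Hence $p=p_0$.

These factors have two properties. First, $V$ is a module for $B\times B$, so if $U\boxtimes W$ is a factor then ${}^\gamma U\boxtimes W$ is a factor for every $\gamma\in G$. Second, by~\eqref{E:FP}, the restrictions of $V$ to the diagonal and to the second copy of $B_0$ are isomorphic. So, in the Grothendieck group of $\tS^k$,
\begin{equation}\label{E:Groth}
\sum [U\otimes W]=\sum(\dim U)\,[W],
\end{equation}
where the sums run over the factors $U\boxtimes W$, with multiplicities.

Let $H$ be a subgroup of $\tS^k$. We call $(U',W')$ an {\it $H$-pair} if $U'\boxtimes W'$ is a composition factor of the restriction to $H\times H$ of some factor $U\boxtimes W$, and $U'$ is nontrivial.

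\begin{lemma}\label{L:closed}
If $(U',W')$ is an $H$-pair, every composition factor of $U'\otimes W'$ is the second member of an $H$-pair.
\end{lemma}

\begin{proof}
Restricting~\eqref{E:Groth} to $H$, we obtain the same equation with the sums running over all the factors $U'\boxtimes W'$. The terms in which $U'$ is trivial are equal on both sides. After cancelling them, only second members of $H$-pairs appear on the right.
\end{proof}

\begin{proposition}\label{P:rank}
We have $p\leq 2d$ and $kr|\Sigma|\leq 48\log d$.
\end{proposition}

\begin{proof}
Suppose that $p>2d$, so $p\geq 5$. Take $H=\tS^k$, and choose an $H$-pair $(L(\mu),L(\nu))$ for which the sum of the coordinates of $\nu$ is maximal. By (L5), all base $p$ digits of the coordinates of $\mu$ and $\nu$ are smaller than $d$. So the coordinates of $\mu+\nu$ are smaller than $q$, and $L(\mu+\nu)$ is irreducible for $H$. It is a composition factor of $L(\mu)\otimes L(\nu)$, and $\mu\neq 0$. This contradicts Lemma~\ref{L:closed}.

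For the second bound we choose a $\sigma$-invariant subgroup $L^J$ of $\tS$, with $J\geq r/8$. If $r\leq 8$, we take $L=\tS$ and $J=1$. If $r>8$, then $S$ is classical, and a standard Levi subgroup of $\tS$ contains a group $\SL_h(q')$ on which $\sigma$ acts entrywise, where $q'\in\{q,q^2\}$ and $h\geq r/2$. We then take $J=\lfloor h/2\rfloor$ diagonal blocks $L=\SL_2(q')$. In both cases the cyclic shift of the $J$ factors is induced by an inner automorphism of $\tS$. Also, $L^J$ contains a $p'$-element which is not central in $\tS$. So for each irreducible $\tS$-module $M$ we can fix a composition factor $\chi(M)$ of its restriction to $L^J$, which is nontrivial whenever $M$ is.

Let $H=(L^J)^k$, and let $p^{f_L}$ be the field size of $L$. By (L4), an irreducible $H$-module is a tensor product with one twisted basic factor for each {\it position} in the set
$$
\{1,\ldots,k\}\times\mathbb Z/J\times\mathbb Z/f_L .
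$$
Its {\it support} is the set of positions whose factor is nontrivial. The tensor product of two irreducible modules with disjoint supports is irreducible. The group $\Sigma$ acts on $\mathbb Z/f_L$ by translations, with orbits of size at least $|\Sigma|/3$.

Choose an $H$-pair $(U',W')$ with $\dim W'$ maximal, coming from a factor $U\boxtimes W$, and write $U=U_1\boxtimes\cdots\boxtimes U_k$. The support of $W'$ has at most $\log d$ elements. We are going to replace $U'$ by a random module, most of which avoids this support.

Identify the factors of $T$ with $S$ by means of elements of $G$, so that $G\leq O\wr\Sym(k)$. Let $\gamma\in G$ be uniformly random, and let $\kappa$ be an independent, uniformly random power of the cyclic shift. For a given $i$, the element $\gamma$ carries the $i$th factor to the $i'$th one through some $\theta\in O$, and the pair $(i',\theta)$ is uniformly distributed. Write $\theta=\theta_0\theta_1$, where $\theta_0\in O\cap\Aut^0(S)$ and $\theta_1$ belongs to a fixed transversal, and let $\tau\in\Sigma$ be the image of $\theta_0$. The $i'$th factor of ${}^\gamma U$ is isomorphic to ${}^{\tau}({}^{\theta_1}U_i)$, so its restriction to $L^J$ has the composition factor
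$$
{}^{\kappa\tau}\chi({}^{\theta_1}U_i).
$$
Let $U''$ be the outer tensor product of these modules, for $i=1,\ldots,k$. It is a nontrivial composition factor of the restriction of ${}^\gamma U$ to $H$. Hence $(U'',W')$ is an $H$-pair.

Write $U''=U_c\otimes U_o$, where $U_c$ collects the positions in the support of $W'$, and $U_o$ the other ones. For a given $i$, and conditionally on $\theta_1$, the triple $(i',\kappa,\tau)$ is uniformly distributed. So each tensor factor of $\chi({}^{\theta_1}U_i)$ lands on a uniformly random element of a set of at least $kJ|\Sigma|/3$ positions. By linearity of expectation,
$$
\mathbb E(\log\dim U_c)\leq\frac{3\log d}{kJ|\Sigma|}\;\mathbb E(\log\dim U'').
$$

Suppose that $kJ|\Sigma|>6\log d$. Then $\dim U_o>\dim U_c$ for some outcome. Let $Y$ be an irreducible quotient of $U''\otimes W'$. The module $U_o\otimes W'$ is irreducible, and it has a nonzero map to $U_c^*\otimes Y$, so
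$$
\dim Y\geq\frac{\dim U_o}{\dim U_c}\,\dim W'>\dim W'.
$$
This contradicts Lemma~\ref{L:closed}. Therefore $kr|\Sigma|\leq 8kJ|\Sigma|\leq 48\log d$.
\end{proof}

\subsection{The order of a basis element}

Proposition~\ref{P:rank} does not bound $q$. But it allows us to see $G$ in a representation of dimension $O(\log d)$, where an exponential estimate will be good enough. The real part of the following argument is Gersten's~\cite{Gersten}; see also~\cite{PP} for the resulting roots of unity in characteristic zero.

\begin{lemma}\label{L:Gersten}
Let $\alpha,x,y\in\GL_e(\K)$ commute with each other. Suppose that $\alpha x$, $\alpha y$ and $\alpha xy$ are conjugate to $x$, $y$ and $xy$, respectively. Then $\alpha^\Delta$ is unipotent for some $1\leq\Delta\leq 5^{3e}$.
\end{lemma}

\begin{proof}
Triangularize the three matrices simultaneously. Writing $\K^\times$ additively, their diagonal entries satisfy
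$$
\alpha_i+x_i=x_{\pi_1(i)},\qquad \alpha_i+y_i=y_{\pi_2(i)},\qquad \alpha_i+x_i+y_i=x_{\pi_3(i)}+y_{\pi_3(i)}
$$
for some permutations $\pi_1,\pi_2,\pi_3$. Let $\Lambda$ be the abelian group presented by $3e$ generators and these relations. A homomorphism $\Lambda\to\mathbb R$ gives vectors $\vec\alpha,\vec x,\vec y\in\mathbb R^e$, and comparing Euclidean norms we get
$$
|\vec\alpha|^2+2\langle\vec\alpha,\vec x\rangle=|\vec\alpha|^2+2\langle\vec\alpha,\vec y\rangle=|\vec\alpha|^2+2\langle\vec\alpha,\vec x+\vec y\rangle=0.
$$
Hence $\vec\alpha=0$, so the generators $\alpha_i$ are torsion elements of $\Lambda$. The order $\Delta$ of the torsion subgroup divides a nonzero minor of the relation matrix. Each row has norm at most 5, so $\Delta\leq 5^{3e}$ by Hadamard's inequality.
\end{proof}

\begin{proposition}\label{P:order}
Suppose that $F$ has rank three, with basis $a,b,c$. Then the image of $a$ in $G$ has order at most $d^{O(1)}$.
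\end{proposition}

\begin{proof}
Let $\varphi_1$ and $\varphi_2$ be the automorphisms $b\mapsto ba$ and $c\mapsto ca$ of $F_n$, fixing the other basis elements. They commute, and they preserve $F$. So $A$ is normal in the finite group $A^+\leq\GL(V)$ generated by $A$, $\Phi(\varphi_1)$ and $\Phi(\varphi_2)$. This group permutes the simple factors of the socle of $\overline A$, and there are at most $4d$ of them by Lemma~\ref{L:count}.

Let $X\leq A^+$ be the stabilizer of $S_1$, and let $O^+\leq\Aut(S)$ be the group that it induces on $S_1$. Apply Lemma~\ref{L:central} to $X\to O^+$ and the normal subgroup $S$. The composition factors of $V$ become $\tS$-modules, not all trivial, which are permuted by $O^+$. The union of their supports is a nonempty subset of $\mathbb Z/f$ of size at most $d$, invariant under the image of $O^+\cap\Aut^0(S)$ in $\langle\sigma\rangle$. So that image has order at most $3d$, and $O^+\cap\Inndiag(S)$ has index at most $18d$ in $O^+$. It follows that, for some $1\leq e_0\leq(72d^2)^2$, both $\varphi_1^{e_0}$ and $\varphi_2^{e_0}$ stabilize $S_1$ and induce inner-diagonal automorphisms on it.

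Let $F'$ be the subgroup of those elements of $F$ which stabilize $S_1$ and induce inner-diagonal automorphisms on it. It is invariant under $\varphi_1^{e_0}$ and $\varphi_2^{e_0}$, and its index $h$ is at most $6k|\Sigma|$. By (L4) and Schur's lemma, there is an embedding $\Inndiag(S)\to\PGL_N(\K)$ which is irreducible on $S$, with $N\leq 248r$. By Proposition~\ref{P:rank},
$$
Nh=O(\log d).
$$

The group $F'$ is free of rank $2h+1$. So the resulting homomorphism $F'\to\PGL_N(\K)$ lifts to $\SL_N(\K)$, and the number of lifts is at most $N^{2h+1}\leq 2^{3Nh}=d^{O(1)}$. The lifts are irreducible, and their isomorphism classes are permuted by $\varphi_1^{e_0}$ and $\varphi_2^{e_0}$. Fix a lift $\rho'$. There are then a multiple $e_1\leq d^{O(1)}$ of $e_0$, and matrices $z_1,z_2$, such that
$$
z_i\,\rho'(g)\,z_i^{-1}=\rho'(\varphi_i^{e_1}(g))\qquad\mbox{for all } g\in F'.
$$
By Schur's lemma $[z_1,z_2]$ is a scalar. It has determinant 1, so $z_1^N$ and $z_2^N$ commute.

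Let $e=Ne_1$, and form the semi-direct product $F\rtimes\mathbb Z^2$, where the generators $x,y$ of $\mathbb Z^2$ act as $\varphi_1^e$ and $\varphi_2^e$. Sending $x$ and $y$ to $z_1^N$ and $z_2^N$ extends $\rho'$ to $F'\rtimes\mathbb Z^2$. Inducing, we get a representation $\rho$ of $F\rtimes\mathbb Z^2$ of dimension $Nh$. In this group $a,x,y$ commute with each other, and
$$
b^{-1}xb=a^ex,\qquad c^{-1}yc=a^ey,\qquad b^{-1}xyb=a^exy.
$$
By Lemma~\ref{L:Gersten}, $\rho(a)^{e\Delta}$ is unipotent for some $\Delta\leq 5^{3Nh}=d^{O(1)}$. A unipotent matrix of size $Nh$ has order at most $pNh$, and $p\leq 2d$. So $\rho(a)$ has order at most $d^{O(1)}$.

Finally, the kernel of $\rho$ in $F$ is a normal subgroup contained in $\ker\rho'$. It centralizes $S_1$, hence all of $T$, so it has trivial image in $G$.
\end{proof}

\section{Short words in the kernel}\label{S:main}

We can now put the previous bounds together.

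\begin{lemma}\label{L:radical}
In the setting of Section~\ref{S:sections}, suppose that one of the following holds:
\begin{itemize}
\item[(i)] $p=0$;
\item[(ii)] $m=1$ and $p>2d$;
\item[(iii)] $m=1$ and $F$ has rank three.
\end{itemize}
Then $\Phi(\iota(w''_E))\in\Rad(A)$ for every power of two $E\geq D^{C_1}$, where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
We must check that $w''_E$ dies in each monolithic quotient $G$. Suppose first that its type is $D$-large. This is impossible in cases (i) and (ii), by Corollary~\ref{C:zero} and Proposition~\ref{P:rank}. In case (iii), $a$ has order at most $E$ in $G$ by Proposition~\ref{P:order}. So $w'_E$ is trivial in $G$, and then so is $w''_E$.

Otherwise, Corollary~\ref{C:small} applies. The element $a$ has order at most $E$ in $G/T$, so $w'_E$ and $aw'_Ea^{-1}$ are mapped into $T\cong S^k$. Each coordinate of the image of $w'_E$ has order at most $E$. Hence each coordinate of the image of $w''_E$ is trivial.
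\end{proof}

\begin{theorem}\label{T:linear}
There is an absolute constant $C$ such that, for every $d\geq 2$, some nontrivial word $w\in\langle a,b\rangle$ of length at most $d^C$ has the following property. For every $n\geq 4$ and every field $\mathbb F$, the automorphism $\iota(w)$ lies in the kernel of every homomorphism $\Aut(F_n)\to\GL_d(\mathbb F)$.

The same holds for $n=3$ if the characteristic of $\mathbb F$ is zero or greater than $2d$.
\end{theorem}

\begin{proof}
Let $E=d^{O(1)}$ be a power of two such that $E\geq d^{4C_1}$, and such that $\log E$ bounds the derived length of all solvable linear groups of degree $d$. We take $w=w_E$.

Suppose that $\Phi(\iota(w))\neq 1$ for some $\Phi$. We reduce to a finite image by Mal'cev's argument. Consider the finitely generated subring of $\mathbb F$ generated by the entries of the image of $\Phi$ and the inverse of a nonzero entry of $\Phi(\iota(w))-1$. In characteristic zero, we also adjoin $1/(2d)!$. Its quotient by a maximal ideal is a finite field, over which $\iota(w)$ still survives. So we can assume that $\Phi$ has finite image, and that $p>2d$ if $n=3$.

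Take $m=1$, with $F$ of rank three if $n\geq 4$, and of rank two if $n=3$. By Lemma~\ref{L:radical}, the image of $w''_E$ lies in $\Rad(A)$, whose derived length is at most $\log E$. Therefore $w_E=v_E(w''_E,a)$ is trivial in $A$, a contradiction.
\end{proof}

For subgroups of finite index we can use all the remaining basis elements, and the exponent improves with the rank.

\begin{theorem}\label{T:index}
Let $n\geq 3$ and $d\geq 2$. Let $\ell_n(d)$ be the least length of a nontrivial word $w\in F_n$ such that $\iota(w)$ lies in every subgroup of $\Aut(F_n)$ of index at most $d$. Then
$$
c_n\,d^{1/(3n)}\leq\ell_n(d)\leq C\,d^{C/n},
$$
where $C$ is an absolute constant and $c_n>0$ depends only on $n$.
\end{theorem}

\begin{proof}
Take $F=\langle a,b\rangle$ and $m=n-2$, so that $D\leq 2d^{12/n}$. Let $\Phi$ be the complex permutation representation on the cosets of a subgroup of index at most $d$.

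Let $B$ be a minimal cover of $\Rad(A)$ in $\hA$. It is solvable, so for some $j=O(\log D)$ its $j$th derived subgroup acts trivially on every $\hA$-module of dimension at most $D$. By Lemma~\ref{L:support}, that subgroup has trivial image in $A$. Hence $\Rad(A)$ has derived length at most $j$. By Lemma~\ref{L:radical}, $\Phi(\iota(w_E))=1$ for a power of two $E=D^{O(1)}$ which does not depend on the subgroup. This proves the upper bound.

Conversely, let $w\neq 1$ have length $\ell$, and choose a basis element $x$ such that $[w,x]\neq 1$. By~\cite{BouRabee}, this commutator survives under a homomorphism $\psi$ from $F_n$ to a group $Q$ of order at most $C_n\ell^3$. The group $\Aut(F_n)$ acts on $\Hom(F_n,Q)$, and $\iota(w)$ moves $\psi$. So $\iota(w)$ lies outside a subgroup of index at most $(C_n\ell^3)^n$, which gives the lower bound.
\end{proof}

The lower bound also shows that the length in Theorem~\ref{T:linear} cannot be made smaller than a power of $d$.

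Recall that $g_1\succeq g_2$ means that $g_2(\ell)\leq C'g_1(C'\ell)$ for some constant $C'$ and all $\ell$.

\begin{corollary}\label{C:growth}
There is an absolute constant $c>0$ such that, for $\Gamma=\Aut(F_n)$ and for $\Gamma=\Out(F_{n+1})$,
$$
\Idx_\Gamma(\ell)\succeq\ell^{cn}\quad (n\geq 3),\qquad
\Dim_\Gamma(\ell)\succeq\ell^{c}\quad (n\geq 4),\qquad
\RF_\Gamma(\ell)\succeq\exp(\ell^{c})\quad (n\geq 4).
$$
\end{corollary}

\begin{proof}
As $\Aut(F_n)$ embeds in $\Out(F_{n+1})$, it suffices to consider the former. The length of $\iota(w)$ is at most a constant multiple of the length of $w$, so the first two bounds follow from Theorems~\ref{T:index} and~\ref{T:linear}.

Let $Q$ be a quotient of $\Aut(F_n)$ of order at most $M$, where $M\geq 4$, and fix a chief series of $Q$. For each nonabelian chief factor, choose a simple direct factor $S$. The elements of $Q$ which stabilize $S$ and induce inner automorphisms on it form a subgroup of index $O(\log^2M)$, which maps onto $S$. Pull back a faithful representation of $S$ of dimension $O(\log M)$, and induce it to $Q$. We obtain a representation of dimension $O(\log^3M)$ whose kernel does not cover the given chief factor.

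The intersection $R$ of these kernels covers no nonabelian factor of the series, so it is solvable, of derived length $O(\log\log M)$. By Theorem~\ref{T:linear}, a word $w_E$ of length $(\log M)^{O(1)}$, depending only on $M$, has $\iota(w_E)$ mapped into $R$. For a suitable power of two $E'=(\log M)^{O(1)}$, the inner automorphism defined by $v_{E'}(w_E,a)$ then dies in $Q$. This word is nontrivial, and its length is $(\log M)^{O(1)}$.
\end{proof}

\begin{remark}
A product of $\ell$ elementary Nielsen automorphisms sends each basis element to a word of length at most $2^\ell$. The last paragraph of the proof of Theorem~\ref{T:index} then adapts to give exponential upper bounds for $\Dim_{\Aut(F_n)}$ and $\Idx_{\Aut(F_n)}$. We do not know whether these functions are polynomially bounded.
\end{remark}

\section{The case of rank three}\label{S:three}

When $n=3$, the factor $F$ must have rank two. All the results of Section~\ref{S:sections} still apply, and so does Proposition~\ref{P:rank}. The only step which is lost is Proposition~\ref{P:order}, since it needs two basis elements of $F$ other than $a$. Thus the missing case of Theorem~\ref{T:linear} is that of a monolithic quotient of Lie type, of rank $O(\log d)$, over a very large field of characteristic at most $2d$.

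One could try to bound the size of that field directly from~\eqref{E:Groth}. The next example shows that this is not possible.

\begin{example}
Let $S=\SL_2(2^f)$, and let $U_i$, for $i\in\mathbb Z/f$, be the Frobenius twists of the natural module. In the Grothendieck group one has $[U_i\otimes U_i]=[U_{i+1}]+2[\K]$. Consider the module
$$
\bigoplus_{i\in\mathbb Z/f}\big((U_i\boxtimes U_i)\oplus(U_i\boxtimes\K)\big)
$$
for $S\times S$. Both sides of~\eqref{E:Groth} are equal to $2\sum_i[U_i]+2f[\K]$. However, the dimension is $6f$, while $S$ has elements of order $2^f+1$.
\end{example}

We do not claim that this module comes from a representation of $\Aut(F_3)$. It shows that a polynomial bound in rank three, valid over all fields, would have to use more than the equality of composition factors which follows from~\eqref{E:FP}.

\begin{thebibliography}{99}

\bibitem{AG} N. Avni and T. Gelander, {\it Cosets with constant characteristic polynomial}, arXiv:2609.27204.

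\bibitem{Baumslag} G. Baumslag, {\it Automorphism groups of residually finite groups}, J. London Math. Soc. 38 (1963).

\bibitem{BouRabee} K. Bou-Rabee, {\it Quantifying residual finiteness}, J. Algebra 323 (2010).

\bibitem{BM15} K. Bou-Rabee and D. B. McReynolds, {\it Extremal behavior of divisibility functions}, arXiv:1211.4727.

\bibitem{BM16} K. Bou-Rabee and D. B. McReynolds, {\it Characterizing linear groups in terms of growth properties}, arXiv:1403.0983.

\bibitem{BT} H. Bradford and A. Thom, {\it Short laws for finite groups and residual finiteness growth}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem{DFP} J. Der\'e, M. Ferov and M. Pengitore, {\it Survey on effective separability}, arXiv:2201.13327.

\bibitem{DFG} J. L. Dyer, E. Formanek and E. K. Grossman, {\it On the linearity of automorphism groups of free groups}, Arch. Math. 38 (1982).

\bibitem{FP} E. Formanek and C. Procesi, {\it The automorphism group of a free group is not linear}, J. Algebra 149 (1992).

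\bibitem{Franz} D. Franz, {\it Quantifying residual finiteness of linear groups}, arXiv:1602.04842.

\bibitem{Gersten} S. M. Gersten, {\it The automorphism group of a free group is not a CAT(0) group}, Proc. Amer. Math. Soc. 121 (1994).

\bibitem{Glasby} S. P. Glasby, {\it The composition and derived lengths of a soluble group}, J. Algebra 120 (1989).

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, {\it The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{KL} P. Kleidman and M. Liebeck, {\it The subgroup structure of the finite classical groups}, Cambridge Univ. Press, 1990.

\bibitem{KP} T. Koberda and M. Pengitore, {\it Linearity criteria for automorphism groups of malabelian groups}, arXiv:2510.14571.

\bibitem{KT} G. Kozma and A. Thom, {\it Divisibility and laws in finite simple groups}, Math. Ann. 364 (2016).

\bibitem{Krammer} D. Krammer, {\it The braid group $B_4$ is linear}, Invent. Math. 142 (2000).

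\bibitem{LS} V. Landazuri and G. M. Seitz, {\it On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra 32 (1974).

\bibitem{Newman} M. F. Newman, {\it The soluble length of soluble linear groups}, Math. Z. 127 (1972).

\bibitem{PP} V. P. Platonov and A. Potapchik, {\it New combinatorial properties of linear groups}, J. Algebra 235 (2001).

\bibitem{Steinberg} R. Steinberg, {\it Representations of algebraic groups}, Nagoya Math. J. 22 (1963).

\bibitem{Thom} A. Thom, {\it About the length of laws for finite groups}, Israel J. Math. 219 (2017).

\bibitem{Wielandt} H. Wielandt, {\it Absch\"atzungen f\"ur den Grad einer Permutationsgruppe von vorgeschriebenem Transitivit\"atsgrad}, Dissertation, Berlin, 1934.

\end{thebibliography}

\end{document}
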